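\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title[Computational strong approximation by interpolation]
{Computational strong approximation by polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof that a proper subgroup of $\SL(n,p)$
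acting irreducibly on the adjoint module has order bounded in terms of
$n$ alone. The bound is explicit, and the proof uses neither the
classification of finite simple groups nor algebraic geometry. We deduce
strong approximation for finitely generated Zariski dense subgroups of
$\SL(n,\Q)$, $n\geq 2$, together with an algorithm that finds their
congruence quotients modulo all primes.
\end{abstract}

\maketitle

\section{Introduction}

Strong approximation says that a finitely generated Zariski dense group
$H\leq \SL(n,\Q)$ maps onto $\SL(n,p)$ for every prime $p$ outside a
finite set. It was first proved by Matthews, Vaserstein, and
Weisfeiler~\cite{MVW}. To know all the images of $H$ modulo primes, one
therefore has only to find the finite set $\Pi(H)$ of exceptions.

Detinko, Flannery, and Hulpke~\cite{DFH} showed how to compute $\Pi(H)$
in every degree. Their algorithm rests on the following result
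\cite[Theorem~2.3]{DFH}: \emph{there is a function $f$ such that, for
every prime $p$, a proper absolutely irreducible subgroup of $\SL(n,p)$
that is irreducible on the adjoint module has order at most $f(n)$.}
Their proof is modelled on \cite[Window~9]{LS}. It uses Aschbacher's
theorem, the classification of finite simple groups, and the
representation theory of those groups in both cross and defining
characteristic. Here we prove the result from first principles, with
$f(n)=n^{3n^4}$, and recover the algorithm.

Several approaches to strong approximation avoid the classification
\cite{Nori,HP,LP}. The simplest one that we know, and the closest to
ours, is due to Nori~\cite{Nori} and Gabber~\cite[Theorem~12.4.1]{Katz};
see the sketch in \cite[Section~2]{Breuillard}. It disposes of groups of
order prime to $p$ by Jordan's theorem. In the remaining case, it
multiplies together unipotent one-parameter subgroups to get a
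polynomial map into the group. The image of this map is shown to be large
in three steps: the Jacobian is not identically zero, its zero locus has
few points over $\F_p$, and off that locus the fibers have size bounded
independently of $p$. The last step needs a result such as B\'ezout's
theorem. The group then has bounded index in $\SL(n,p)$, which forces
equality. (A further proof of strong approximation, by Avni and
Gelander~\cite{AG}, is reported in \cite[Section~2.1]{CV}. We have not
seen that proof, and our comparison does not cover it.)

The division into two cases and the product map are taken from Nori and
Gabber. Our simplification is that all three geometric steps can be
dropped. A small image would lie in the zero set of a polynomial of low
degree, and the lowest terms of that polynomial give an immediate
contradiction. This use of interpolation is borrowed from Dvir's work on
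Kakeya sets~\cite{Dvir}. We also do not need to quote Jordan's theorem.
When the adjoint module is irreducible, one application of the commutator
inequality of Bieberbach and Frobenius~\cite{Frobenius}, followed by their
packing argument, is enough; see \cite{Muller} for a recent account of
their method. Apart from linear algebra, the proof of the order bound
uses only Cauchy's theorem and the Schur--Zassenhaus theorem for an
abelian kernel.

Section~\ref{finite} contains the whole proof of the order bound. In
Section~\ref{dense} we derive strong approximation, and in
Section~\ref{algorithm} we give the algorithm.

Our notation is as follows. Always $n\geq 2$, $d=n^2-1$, and $p$ is a
prime. The identity matrix is $1_n$, and the $e_{ij}$ are the matrix
units. For a commutative ring $D$, the \emph{adjoint module} $\fsl(n,D)$
consists of the trace zero matrices in $\Mat(n,D)$, with $\SL(n,D)$
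acting by conjugation. The basis made up of the $e_{ij}$ for $i\neq j$
and the $e_{ii}-e_{nn}$ for $i<n$ turns this action into a homomorphism
$\ad\colon\SL(n,D)\to\GL(d,D)$.

Let $H\leq\SL(n,\Q)$ be generated by a finite set $S$, and let $\mu$ be
the least common denominator of the entries of the elements of $S$. Then
$H\leq \SL(n,R)$ for $R=\Z[1/\mu]$. If $p\nmid\mu$ then $\varphi_p$
denotes reduction of matrices over $R$ modulo $p$; it commutes with $\ad$.
We put
\[
\Pi(H)=\{\,p : p\nmid \mu,\ \varphi_p(H)\neq\SL(n,p)\,\}.
\]
`Dense' means Zariski dense in $\SL(n,\C)$.

\section{Subgroups of $\SL(n,p)$ with irreducible adjoint action}
\label{finite}

Let $G\leq\SL(n,p)$. Irreducibility of $\ad(G)$ over $\F_p$ will be used
in the following form:
\begin{equation}\label{span}
\text{the $G$-conjugates of any non-zero $x\in\fsl(n,\F_p)$ span
$\fsl(n,\F_p)$.}
\end{equation}

\subsection{Order divisible by $p$}

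We begin with the lemma that takes the place of algebraic geometry.

\begin{lemma}\label{image}
Let $F_1,\ldots,F_d\in\F_p[t_1,\ldots,t_d]$ have degree at most $n$ in
each variable, and suppose that
\[
F_i=t_i+(\text{terms of total degree at least $2$}),\qquad 1\leq i\leq d.
\]
Then the map $F=(F_1,\ldots,F_d)\colon\F_p^d\to\F_p^d$ takes at least
$(p/(dn))^d$ values.
\end{lemma}
\begin{proof}
Put $m=\lceil p/(dn)\rceil$. The polynomials in $d$ variables of degree
less than $m$ in each variable form a space of dimension $m^d$. So if $F$
takes fewer than $m^d$ values, then some non-zero $P$ in this space
vanishes at all of them. The polynomial $Q=P(F_1,\ldots,F_d)$ vanishes on
$\F_p^d$, and its degree in each variable is at most $d(m-1)n<p$. Hence
$Q=0$. But substituting the $F_i$ for the $t_i$ changes a monomial only
by terms of higher total degree. Thus the non-zero homogeneous component
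of $P$ of least degree is also a component of $Q$, a contradiction.
\end{proof}

\begin{proposition}\label{modular}
Let $p>n^{3n^2}$ and $G\leq\SL(n,p)$. If $\ad(G)$ is irreducible and $p$
divides $|G|$, then $G=\SL(n,p)$.
\end{proposition}
\begin{proof}
Take $u=1_n+y\in G$ of order $p$. Then $y\neq 0$ and $y^p=0$, so $y^n=0$.
As $p>n$, we may define a matrix over $\F_p[t]$ by
\[
U(t)=\sum_{k=0}^{n-1}\binom{t}{k}y^k=1_n+tx+(\text{higher powers of $t$}).
\]
It has degree less than $n$, and its values on $\F_p$ are the powers of
$u$. The coefficient $x=\sum_{k=1}^{n-1}(-1)^{k-1}y^k/k$ is the product
of $y$ and an invertible matrix commuting with $y$. Hence $x$ is non-zero
and nilpotent, so it has trace zero.

By \eqref{span} there are $g_1,\ldots,g_d\in G$ such that the
$x_i=g_ixg_i^{-1}$ are linearly independent. The product
\[
\Phi(t_1,\ldots,t_d)=\prod_{i=1}^d g_iU(t_i)g_i^{-1}
=1_n+\sum_{i=1}^d t_ix_i+(\text{terms of total degree at least $2$})
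\]
has degree less than $n$ in each variable, and maps $\F_p^d$ into $G$.
Choose linear forms $\lambda_i$ on $\Mat(n,\F_p)$ with
$\lambda_i(x_j)=\delta_{ij}$. Lemma~\ref{image} applies to
$F_i=\lambda_i(\Phi-1_n)$, and $\Phi$ takes at least as many values as
$F$. Since $(dn)^d<n^{3n^2}<p$, we get
\[
|G|\geq (p/(dn))^d>p^{d-1}.
\]

Now $|\SL(n,p)|=p^{n(n-1)/2}\prod_{i=2}^n(p^i-1)<p^d$, so $G$ has index
less than $p$. If $v\in\SL(n,p)$ has order $p$, then two of the cosets
$G,vG,\ldots,v^{p-1}G$ coincide, and therefore $v\in G$. In particular
$G$ contains the matrices $1_n+e_{ij}$, $i\neq j$, which generate
$\SL(n,p)$.
\end{proof}

\subsection{Order prime to $p$}

\begin{proposition}\label{coprime}
Let $p>n$ and $G\leq\SL(n,p)$. If $\ad(G)$ is irreducible and $p$ does
not divide $|G|$, then $|G|\leq(2n+1)^{2n^2}$.
\end{proposition}
\begin{proof}
We first make the standard lift to characteristic zero. The kernel of
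$\GL(n,\Z/p^{k+1}\Z)\to\GL(n,\Z/p^k\Z)$ is an abelian $p$-group. By the
Schur--Zassenhaus theorem, an extension of $G$ by such a group splits.
So the inclusion $G\leq\GL(n,p)$ lifts through each $k$ in turn, and $G$
embeds in $\GL(n)$ over the $p$-adic integers. The finitely many matrix
entries generate a field that embeds in $\C$. After averaging a Hermitian
inner product, we have a faithful unitary representation
$\rho\colon G\to\GL(n,\C)$.

Let $\ell(g)=\|\rho(g)-1_n\|$, in the operator norm. This is a class
function on $G$ that vanishes only at the identity. If $a=\rho(g)$ and
$b=\rho(h)$ then
\begin{equation}\label{comm}
\ell([g,h])=\|ab-ba\|=\|(a-1_n)(b-1_n)-(b-1_n)(a-1_n)\|
\leq 2\ell(g)\ell(h).
\end{equation}

We claim that $\ell\geq 1/n$ on $G\setminus\{1_n\}$. If not, choose
$g\neq 1_n$ with $\ell(g)$ least, so that $\ell(g)<1/n\leq 1/2$. For each
$G$-conjugate $h$ of $g$, \eqref{comm} gives $\ell([g,h])<\ell(g)$, and
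thus $[g,h]=1_n$. So $g$ commutes with all $G$-conjugates of
$x=g-\frac{1}{n}\trace(g)1_n\in\fsl(n,\F_p)$. Either $x=0$, or
by \eqref{span} $g$ commutes with every $e_{ij}$, $i\neq j$. In both
cases $g$ is scalar, and $\det(g)=1$ yields $g^n=1_n$. Hence $\rho(g)$
has an eigenvalue $\zeta\neq 1$ with $\zeta^n=1$, and
$\ell(g)\geq|\zeta-1|\geq 2\sin(\pi/n)\geq 4/n$. This contradiction
proves the claim.

Since $\|\rho(g)-\rho(h)\|=\ell(h^{-1}g)$, the open balls of radius
$1/(2n)$ about the points of $\rho(G)$ are disjoint. They lie in the ball
of radius $1+1/(2n)$ about $0$ in $\Mat(n,\C)$, a real space of dimension
$2n^2$. Comparing volumes gives the result.
\end{proof}

\subsection{The order bound}

Put $f(n)=n^{3n^4}$.

\begin{theorem}\label{main}
Let $n\geq 2$ and let $p$ be any prime. If $G$ is a proper subgroup of
$\SL(n,p)$ and $\ad(G)$ is irreducible, then $|G|\leq f(n)$.
\end{theorem}
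\begin{proof}
If $p\leq n^{3n^2}$ then $|G|<p^{n^2}\leq f(n)$. Otherwise $p\nmid|G|$ by
Proposition~\ref{modular}, and Proposition~\ref{coprime} gives
$|G|\leq(2n+1)^{2n^2}\leq n^{6n^2}\leq f(n)$.
\end{proof}

\begin{corollary}\label{recognition}
Suppose that $G\leq\SL(n,p)$ and $\ad(G)$ is irreducible. If the order of
$G$, its exponent, or the order of one of its elements exceeds $f(n)$,
then $G=\SL(n,p)$.
\end{corollary}
\begin{proof}
Each of these numbers is at most $|G|$.
\end{proof}

\begin{remark}
Theorem~\ref{main} and Corollary~\ref{recognition} contain
\cite[Theorem~2.3, Corollary~2.4, and Remark~2.5]{DFH}. We did not have to
assume that $G$ or $\ad(G)$ is absolutely irreducible.
\end{remark}

\section{Congruence images of dense groups}\label{dense}

Let $H\leq\SL(n,R)$ be finitely generated and dense. We show that the
hypotheses of Corollary~\ref{recognition} hold for $\varphi_p(H)$ unless
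$p$ divides an explicit integer. This deduction is essentially the one in
\cite[Section~3]{DFH}.

\begin{lemma}\label{burnside}
$H$ is infinite, and $\ad(H)$ spans $\Mat(d,\Q)$.
\end{lemma}
\begin{proof}
A finite set is Zariski closed, so $H$ is infinite. Let $\lambda$ be a
linear form on $\Mat(d,\Q)$ that vanishes on $\ad(H)$, and extend it to
$\Mat(d,\C)$. The polynomial function $\lambda\circ\ad$ vanishes on $H$,
hence on $\SL(n,\C)$. The adjoint representation of $\SL(n,\C)$ is
irreducible, and by Burnside's theorem an irreducible subgroup of
$\GL(d,\C)$ spans $\Mat(d,\C)$. Thus $\lambda=0$.
\end{proof}

By Lemma~\ref{burnside} we can make the following two choices.
\begin{itemize}
\item[(i)] Choose $B\subseteq H$ of size $d^2$ such that $\ad(B)$ is a
basis of $\Mat(d,\Q)$. Write the elements of $\ad(B)$ as the rows of a
$d^2\times d^2$ matrix, and let $\Delta(B)$ be the numerator of its
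determinant.
\item[(ii)] Choose $X\subseteq H$ of size $f(n)+1$. For each pair of
distinct elements of $X$, take the numerator of one non-zero entry of
their difference. Let $\Lambda(X)$ be the product of these numerators.
\end{itemize}
Both $\Delta(B)$ and $\Lambda(X)$ are non-zero integers.

\begin{proposition}\label{SAT}
Every prime in $\Pi(H)$ divides $\Delta(B)\Lambda(X)$. In particular,
$\varphi_p(H)=\SL(n,p)$ for all but finitely many $p$.
\end{proposition}
\begin{proof}
Suppose that $p\nmid\mu\Delta(B)\Lambda(X)$. Then
$\ad(\varphi_p(B))=\varphi_p(\ad(B))$ is a basis of $\Mat(d,\F_p)$, so
$\ad(\varphi_p(H))$ is irreducible. Also $\varphi_p$ is injective on $X$,
so $|\varphi_p(H)|>f(n)$. Now apply Corollary~\ref{recognition}.
\end{proof}

\section{The algorithm}\label{algorithm}

Proposition~\ref{SAT} translates directly into a procedure.

\medskip

\noindent{\tt ExceptionalPrimes}

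\smallskip

\noindent Input: a finite set $S$ generating a dense group
$H\leq\SL(n,\Q)$, $n\geq 2$.

\noindent Output: $\Pi(H)$, and $\varphi_p(H)$ for each $p\in\Pi(H)$.

\begin{itemize}
\item[1.] Evaluate words in $S\cup S^{-1}$, in order of length, until
sets $B$ and $X$ as in (i) and (ii) have been found.
\item[2.] For each prime $p\nmid\mu$ dividing $\Delta(B)\Lambda(X)$, list
the finite group $\langle\varphi_p(S)\rangle$.
\item[3.] Return the primes $p$ for which this group is not $\SL(n,p)$,
along with the groups.
\end{itemize}

\begin{proposition}
{\tt ExceptionalPrimes} terminates, and its output is correct.
\end{proposition}
\begin{proof}
Step~1 halts by Lemma~\ref{burnside}, and the other steps are finite. By
Proposition~\ref{SAT}, every prime in $\Pi(H)$ is examined in Step~2.
\end{proof}

\begin{remark}
The procedure {\tt PrimesNonSurjectiveSL} of \cite[Section~4]{DFH} has
the same structure, but tests element orders instead of using $X$.
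Corollary~\ref{recognition} justifies that test too. Our $f(n)$ is
explicit in every degree, but far too large for machine computation. The
implementation in \cite{DFH} uses sharp bounds for $n\leq 12$, obtained
from tables of maximal subgroups, and our argument does not replace those
tables.
\end{remark}

\begin{remark}
For $n>2$, the congruence quotients modulo composite integers are
obtained in \cite{DFH} by passing $\Pi(H)$ to the earlier method of
\cite[Section~4.1]{DFH2}. We do not reprove that step; it applies
unchanged to the output above.
\end{remark}

\end{document}
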